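\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathscr F}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\normop}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\bA}{{\boldsymbol A}}
\newcommand{\bB}{{\boldsymbol B}}
\newcommand{\bC}{{\boldsymbol C}}
\newcommand{\bD}{{\boldsymbol D}}
\newcommand{\bE}{{\boldsymbol E}}
\newcommand{\bG}{{\boldsymbol G}}
\newcommand{\bH}{{\boldsymbol H}}
\newcommand{\bI}{{\boldsymbol I}}
\newcommand{\bJ}{{\boldsymbol J}}
\newcommand{\bM}{{\boldsymbol M}}
\newcommand{\bO}{{\boldsymbol 0}}
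\newcommand{\bT}{{\boldsymbol T}}
\newcommand{\bV}{{\boldsymbol V}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\bZ}{{\boldsymbol Z}}

\begin{document}

\title{An elementary proof of concentration \\ for matrix martingales in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the Freedman inequalities of Bacry, Ga\"iffas and Muzy for the operator norm of continuous-time matrix martingales, with the same constants. The proof rests on one observation: the elementary bound on the Hessian of the trace exponential, which settles the Brownian case, also controls the jumps, by the Cauchy--Schwarz inequality. We need neither the Golden--Thompson inequality nor Lieb's theorem, and we compute no exponential compensator. The argument treats the continuous and discontinuous cases together, is uniform in time, and removes an integrability hypothesis.
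\end{abstract}

\section{Introduction}

Tail bounds for the norm of a random matrix are usually obtained by following the trace of its exponential. The obstacle is that $e^{\bX+\bH}$ does not factor when $\bX$ and $\bH$ fail to commute. For independent sums it was overcome in~\cite{AW} with the Golden--Thompson inequality $\tr e^{\bX+\bH}\le\tr(e^{\bX}e^{\bH})$, and the same tool led in~\cite{Oliveira} to a matrix form of Freedman's martingale inequality~\cite{Freedman}. The constants of the scalar theory were then reached in~\cite{TroppF,TroppU} through Lieb's concavity theorem~\cite{Lieb}. A different route, by exchangeable pairs and mean value trace inequalities, is followed in~\cite{MJCFT,PMT}. The survey~\cite{TroppA} gives a recent account of the theory and its applications. For scalar martingales in continuous time, see~\cite{vdG,DvZ}.

Matrix martingales in continuous time were treated by Bacry, Ga\"iffas and Muzy~\cite{BGM}. Their main theorem is a Freedman inequality for stochastic integrals against compensated compound counting processes, and a companion theorem covers Brownian integrals. The Brownian case has a short proof, written out in~\cite{Maitre}, which needs only It\^o's formula and the classical estimate
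\begin{equation}\label{eq:intro}
0\le\frac{d^2}{ds^2}\Big|_{s=0}\tr e^{\bX+s\bH}\le\tr(e^{\bX}\bH^2).
\end{equation}
The proof in~\cite{BGM} for the case with jumps is much heavier. Our purpose is to show that~\eqref{eq:intro} is enough there too. It implies that $s\mapsto\tr(e^{\bX+s\bH}\bH^2)$ grows at an exponential rate of at most $\normop{\bH}$, and two integrations then bound the effect of a jump with the right constant.

Section~\ref{sec:main} states the two theorems of~\cite{BGM} and a single inequality that contains both, and compares the proof with earlier ones. Section~\ref{sec:examples} gives two further uses of the argument. The tools are established in Appendix~\ref{sec:tools}, where the key step is Lemma~\ref{lem:jump}. The theorems are deduced in Appendices~\ref{sec:proof3} and~\ref{sec:proof12}.

\section{Main results}\label{sec:main}

We first fix the setting and list the textbook facts that the proofs take for granted.

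\subsection{Background and notations}\label{sec:background}

\paragraph{Probabilistic background.}
The filtered space $(\Omega,\cF,\{\cF_t\}_{t\ge0},\P)$ satisfies the usual conditions. Semimartingales are c\`adl\`ag, $\Delta U_t=U_t-U_{t^-}$ is the jump of $U$ (with $\Delta U_0=0$), and $U^c$ is its continuous martingale part. We use the following facts, see~\cite[Chapter~I]{JS}.
\begin{itemize}
\item If $U,U'$ are locally square integrable martingales, then $[U,U']_t=\inr{U^c,U'^c}_t+\sum_{s\le t}\Delta U_s\Delta U'_s$ has compensator $\inr{U,U'}$. In particular $[U,U']-\inr{U,U'}$ is a local martingale.
\item The integral of a locally bounded predictable process against a local martingale is a local martingale.
\item (Ville's inequality.) A nonnegative local martingale $K$ with constant initial value satisfies $\P[\sup_tK_t\ge c]\le K_0/c$ for all $c>0$.
\item (It\^o's formula.) If $F$ is a $C^2$ function on a vector space with finite basis $(\bE_\alpha)$, and $\bX=\sum_\alpha X^\alpha\bE_\alpha$ is a semimartingale, then
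\begin{align*}
F(\bX_t)=F(\bX_0)&+\int_0^tDF(\bX_{s^-})[d\bX_s]+\frac12\sum_{\alpha,\beta}\int_0^tD^2F(\bX_{s^-})[\bE_\alpha,\bE_\beta]\,d\inr{X^{\alpha,c},X^{\beta,c}}_s\\
&+\sum_{s\le t}\big(F(\bX_s)-F(\bX_{s^-})-DF(\bX_{s^-})[\Delta\bX_s]\big).
\end{align*}
\end{itemize}

\paragraph{Notations.}
Matrices are real. We write $\normop{\cdot}$ for the largest singular value, $\lmax$ for the largest eigenvalue and $\preccurlyeq$ for the positive semidefinite (p.s.d.) order. Recall that $\tr(\bA\bB)\ge0$ when $\bA$ and $\bB$ are p.s.d. For an $m\times n$ matrix $\bZ$ of locally square integrable martingales, put
\[
\sigma^2(\bZ_t)=\max\Big(\Big\|\sum_{j=1}^n\inr{\bZ_{\bullet,j}}_t\Big\|_{\mathrm{op}},\Big\|\sum_{i=1}^m\inr{\bZ_{i,\bullet}}_t\Big\|_{\mathrm{op}}\Big),
\qquad
\Delta^*_t(\bZ)=\sup_{s\le t}\normop{\Delta\bZ_s}.
\]
Here $\inr{\bZ_{\bullet,j}}$ and $\inr{\bZ_{i,\bullet}}$ are the predictable covariation matrices of the $j$-th column and of the $i$-th row.

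\paragraph{The martingale $\bZ_t$.}
The processes studied in~\cite{BGM} are
\begin{equation}\label{eq:Z}
\bZ_t=\int_0^t\mathbb T_s\circ(\bC_s\odot d\bM_s):=\sum_{k=1}^p\sum_{l=1}^q\int_0^t\bT^{kl}_s\,C^{kl}_s\,dM^{kl}_s.
\end{equation}
The entries $M^{kl}$ of $\bM$ are square integrable martingales. The scalars $C^{kl}$ and the $m\times n$ matrices $\bT^{kl}$, which are the slices of the rank~4 tensor $\mathbb T$, are predictable and locally bounded. Given nonnegative rates $\rho^{kl}_s$, we set
\begin{equation}\label{eq:V}
\bV_t=\sum_{k,l}\int_0^t
\begin{bmatrix}\bT^{kl}_s(\bT^{kl}_s)^\top&\bO\\ \bO&(\bT^{kl}_s)^\top\bT^{kl}_s\end{bmatrix}
(C^{kl}_s)^2\,\rho^{kl}_s\,ds.
\end{equation}

\subsection{The purely discontinuous case}

\begin{assumption}\label{ass:d}
The martingales $M^{kl}$ are purely discontinuous, and no two of them jump simultaneously. Their jumps are $\Delta M^{kl}_t=J^{kl}_{N^{kl}_t}\,\Delta N^{kl}_t$, where $N^{kl}$ is a counting process with predictable intensity $\lambda^{kl}$, and the marks $\bJ_r=(J^{kl}_r)$, $r\ge1$, are identically distributed random matrices with $|J^{kl}_r|\le J_{\max}$.
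\end{assumption}

The size of the jumps of $\bZ$ is measured by
\[
b_t=J_{\max}\sup_{s\le t}\Big(\max_{k,l}|C^{kl}_s|\cdot\max_{k,l}\normop{\bT^{kl}_s}\Big).
\]
In a compound counting process, a mark is independent of the strict past of its jump. Hence, at each of the successive jump times $S$ of $N^{kl}$,
\begin{equation}\label{eq:marks}
\E\big[(\Delta M^{kl}_S)^2\mid\cF_{S^-}\big]=\E\big[(J^{kl}_1)^2\big]\quad\text{on }\{S<\infty\}.
\end{equation}
We record this property separately because the tail bound does not need it.

\begin{theorem}\label{thm:d}
Let $\bZ$ be as in~\eqref{eq:Z}, under Assumption~\ref{ass:d}. For all $t,x,b,v>0$,
\[
\P\Big[\normop{\bZ_t}\ge\sqrt{2v(x+\log(m+n))}+\frac{b(x+\log(m+n))}3,\ \ \sigma^2(\bZ_t)\le v,\ \ b_t\le b\Big]\le e^{-x}.
\]
Under~\eqref{eq:marks} one also has $\sigma^2(\bZ_t)=\lmax(\bV_t)$, with $\rho^{kl}_s=\E[(J^{kl}_1)^2]\,\lambda^{kl}_s$ in~\eqref{eq:V}.
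\end{theorem}

This is Theorem~1 of~\cite{BGM}, without its exponential integrability condition and without regularity conditions on the intensities.

\begin{remark}
Property~\eqref{eq:marks} is implicit in~\cite{BGM}, where it is used to compute compensators. The formula for $\sigma^2(\bZ_t)$ can fail without it. For instance, let all marks equal one $\cF_0$-measurable variable $J$, uniform on $\{1,2\}$, and let $N$ be a unit Poisson process. Then $M_t=J(N_t-t)$ has $\inr M_t=J^2t\neq\E[J^2]\,t$.
\end{remark}

\subsection{The continuous case}

\begin{assumption}\label{ass:c}
The $M^{kl}$ are independent standard Brownian motions.
\end{assumption}

\begin{theorem}\label{thm:c}
Let $\bZ$ be as in~\eqref{eq:Z}, under Assumption~\ref{ass:c}. For all $t,x,v>0$,
\[
\P\Big[\normop{\bZ_t}\ge\sqrt{2v(x+\log(m+n))},\ \ \sigma^2(\bZ_t)\le v\Big]\le e^{-x},
\]
and $\sigma^2(\bZ_t)=\lmax(\bV_t)$, with $\rho^{kl}_s=1$ in~\eqref{eq:V}.
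\end{theorem}

This is Theorem~2 of~\cite{BGM}.

\subsection{One inequality for both cases}

The form~\eqref{eq:Z} plays no part in the argument, and it is easier to prove the following statement.

\begin{theorem}\label{thm:g}
Let $\bZ$ be an $m\times n$ matrix of locally square integrable martingales, with $\bZ_0=\bO$ and continuous predictable covariations. Let $x,v>0$, $b\ge0$ and $y=x+\log(m+n)$. Then
\[
\P\Big[\exists t\ge0:\ \normop{\bZ_t}\ge\sqrt{2vy}+\frac{by}3,\ \ \sigma^2(\bZ_t)\le v,\ \ \Delta^*_t(\bZ)\le b\Big]\le e^{-x}.
\]
\end{theorem}

The bound is uniform in time, and it constrains only the jumps that actually occur. For scalar martingales, both features are contained in~\cite{DvZ}.

\subsection{Discussion}

We keep the general plan of~\cite{BGM}, which is to apply It\^o's formula to a compensated trace exponential of the symmetric dilation of $\bZ$. That plan is the continuous-time form of the one in~\cite{Oliveira,TroppF}. The difference lies in the treatment of jumps, for which~\cite{BGM} takes three steps:
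\begin{enumerate}
\item the Golden--Thompson inequality separates each jump from the current state;
\item the compensator of $\sum_{s\le t}(e^{\Delta\bY_s}-\Delta\bY_s-\bI)$, with $\bY$ a multiple of the dilation, is computed as a series in powers of $\mathbb T$, which is where the integrability condition enters;
\item the series is bounded in the p.s.d.\ order, using a further lemma on odd powers of a dilation.
\end{enumerate}
Lemma~\ref{lem:jump} replaces all three. Its bound is quadratic in the jump, so the only process to compensate is the quadratic variation, whose compensator is the variance term itself. One could also discretize time and appeal to~\cite{TroppF}, but that relies on Lieb's theorem and adds a passage to the limit.

Several ingredients are known. Lemma~\ref{lem:hessian}, which is~\eqref{eq:intro}, is classical, and in the absence of jumps our argument is essentially that of~\cite{Maitre}. (The arXiv text of~\cite{BGM} uses the upper bound in~\eqref{eq:intro} as an identity. Equality requires $\bX$ and $\bH$ to commute, but the inequality is all that is needed there.) The \emph{statement} of Lemma~\ref{lem:jump} is a familiar consequence of the Golden--Thompson inequality. The Cauchy--Schwarz step in its proof is an infinitesimal case of the exponential mean value trace inequality of~\cite[Lemma~3.2]{PMT}. Passing from a differential inequality to an exponential Taylor bound is a standard device in self-concordant analysis~\cite{Bach}. What we have not found in the literature is the application of these ideas to $\tr(e^{\bX+s\bH}\bH^2)$, which derives the jump estimate from~\eqref{eq:intro} with no loss in the constants.

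\section{Two examples}\label{sec:examples}

Nothing in this section is used in the proofs of the theorems.

\subsection{Integrals against a L\'evy process}

Let $L$ be a centered scalar L\'evy process with $\E L_1^2=1$ and L\'evy measure $\nu$. It may have a Brownian part, and its jumps may be unbounded or infinitely many. Let $\bZ_t=\int_0^t\bA_s\,dL_s$, where $\bA$ is a bounded measurable deterministic $m\times n$ function. Since $\inr L_t=t$, Theorem~\ref{thm:g} applies. If $v>0$ bounds the norms of $\int_0^t\bA_s\bA_s^\top ds$ and $\int_0^t\bA_s^\top\bA_s\,ds$, then, with $x,b,y$ as in that theorem,
\[
\P\Big[\sup_{s\le t}\normop{\bZ_s}>\sqrt{2vy}+\frac{by}3\Big]\le e^{-x}+\int_0^t\nu\big(\{u:|u|\,\normop{\bA_s}>b\}\big)\,ds.
\]
Indeed, the last term is the expected number of jumps of $\bZ$ on $[0,t]$ whose norm exceeds $b$.

\subsection{Martingales in discrete time}

Let $\bH_k$ be symmetric martingale differences with $\normop{\bH_k}\le b$, and let $\bD_k=\E[\bH_k^2\mid\cF_{k-1}]$. With $\xi$ and $\psi$ as in~\eqref{eq:psi} below, put $\bX_k=\sum_{j\le k}(\xi\bH_j-\psi\bD_j)$. The matrix $\bX'=\bX_{k-1}-\psi\bD_k$ is $\cF_{k-1}$-measurable. Lemma~\ref{lem:jump}, followed by the tangent inequality at $\bX'$ for the convex function $\tr\exp$, gives
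\[
\E[\tr e^{\bX_k}\mid\cF_{k-1}]\le\tr e^{\bX'}+\psi\tr(e^{\bX'}\bD_k)\le\tr e^{\bX'+\psi\bD_k}=\tr e^{\bX_{k-1}}.
\]
For increments bounded in norm, this is the supermartingale property that~\cite{TroppF} derives from Lieb's theorem.

\appendix

\section{Tools for the trace exponential}\label{sec:tools}

In this appendix we work with the smooth function $F(\bX)=\tr e^{\bX}$ on symmetric $d\times d$ matrices. We fix $\xi>0$ and $b\ge0$, and set
\begin{equation}\label{eq:psi}
\psi=\int_0^\xi(\xi-s)e^{bs}\,ds=\sum_{k\ge2}\frac{b^{k-2}\xi^k}{k!},\qquad P(\bH)=\bI+\xi\bH+\psi\bH^2.
\end{equation}
Since $\psi\ge\xi^2/2$, we have $P(\bH)\succcurlyeq(\bI+\xi\bH/2)^2\succcurlyeq\bO$ for every symmetric $\bH$.

\subsection{The Hessian}

\begin{lemma}\label{lem:hessian}
For symmetric $\bX$ and $\bH$ we have $DF(\bX)[\bH]=\tr(e^{\bX}\bH)$, and the symmetric bilinear form $Q_{\bX}=D^2F(\bX)$ satisfies $0\le Q_{\bX}(\bH,\bH)\le\tr(e^{\bX}\bH^2)$.
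\end{lemma}

\begin{proof}
Integrate the derivative of $r\mapsto e^{r(\bX+s\bH)}e^{(1-r)\bX}$ over $[0,1]$, divide by $s$ and let $s\to0$. This gives Duhamel's formula
\[
\frac d{ds}\Big|_{s=0}e^{\bX+s\bH}=\int_0^1e^{r\bX}\bH e^{(1-r)\bX}\,dr,
\]
whose trace is the first claim. In an orthonormal basis where $\bX=\mathrm{diag}(x_1,\dots,x_d)$, it also gives
\[
Q_{\bX}(\bG,\bH)=\frac d{ds}\Big|_{s=0}\tr(e^{\bX+s\bH}\bG)=\sum_{i,j}G_{ij}H_{ij}\int_0^1e^{rx_i+(1-r)x_j}\,dr.
\]
By convexity of the scalar exponential, the last integral lies between $0$ and $(e^{x_i}+e^{x_j})/2$. Hence $0\le Q_{\bX}(\bH,\bH)\le\sum_{i,j}e^{x_i}H_{ij}^2=\tr(e^{\bX}\bH^2)$.
\end{proof}

\subsection{The effect of one jump}

\begin{lemma}\label{lem:jump}
If $\bX,\bH$ are symmetric and $\normop{\bH}\le b$, then $\tr e^{\bX+\xi\bH}\le\tr\big(e^{\bX}P(\bH)\big)$.
\end{lemma}

\begin{proof}
Put $u_k(s)=\tr(e^{\bX+s\bH}\bH^k)$ and $Q=Q_{\bX+s\bH}$. By Lemma~\ref{lem:hessian}, $u_0'=u_1$ and $u_0''=Q(\bH,\bH)\le u_2$. Now use in turn the Cauchy--Schwarz inequality for the p.s.d.\ form $Q$, Lemma~\ref{lem:hessian}, and $\bH^4\preccurlyeq b^2\bH^2$:
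\[
u_2'=Q(\bH^2,\bH)\le\sqrt{Q(\bH^2,\bH^2)\,Q(\bH,\bH)}\le\sqrt{u_4u_2}\le b\,u_2.
\]
So $e^{-bs}u_2(s)$ is nonincreasing, and $u_0''(s)\le e^{bs}u_2(0)$ for $s\ge0$. By Taylor's formula,
\[
u_0(\xi)=u_0(0)+\xi u_1(0)+\int_0^\xi(\xi-s)u_0''(s)\,ds\le u_0(0)+\xi u_1(0)+\psi u_2(0).\qedhere
\]
\end{proof}

\subsection{A dominating local martingale}

For a symmetric matrix $\bY$ of locally square integrable martingales, define the symmetric matrices $[\bY]$ and $\inr\bY$ by the rule of the matrix product:
\[
[\bY]_{ik}=\sum_j[Y_{ij},Y_{jk}],\qquad\inr\bY_{ik}=\sum_j\inr{Y_{ij},Y_{jk}}.
\]
Then $[\bY]-\inr\bY$ is a local martingale. If $\bY=\sum_\alpha Y^\alpha\bE_\alpha$ in a basis of the symmetric matrices, bilinearity gives
\begin{equation}\label{eq:bracket}
[\bY]_t=\sum_{\alpha,\beta}\bE_\alpha\bE_\beta\,\inr{Y^{\alpha,c},Y^{\beta,c}}_t+\sum_{s\le t}(\Delta\bY_s)^2.
\end{equation}

\begin{proposition}\label{prop:dom}
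Suppose that $\bY_0=\bO$ and that $\inr\bY$ is continuous, and let $\bX=\xi\bY-\psi\inr\bY$. There is a nonnegative local martingale, started at $d$, which almost surely is at least $\tr e^{\bX_t}$ at every time $t$ such that $\Delta^*_t(\bY)\le b$.
\end{proposition}

\begin{proof}
The process $\bX+\psi[\bY]=\xi\bY+\psi([\bY]-\inr\bY)$ is a local martingale, and $e^{\bX_{s^-}}$ is predictable and locally bounded. Therefore
\[
K_t=d+\int_0^t\tr\big(e^{\bX_{s^-}}(d\bX_s+\psi\,d[\bY]_s)\big)
\]
is a local martingale. We have $\bX^c=\xi\bY^c$ and $\Delta\bX=\xi\Delta\bY$. Subtracting It\^o's formula for $F(\bX_t)$ and using~\eqref{eq:bracket}, we get
\[
K_t-\tr e^{\bX_t}=\sum_{\alpha,\beta}\int_0^t\Gamma^{\alpha\beta}_s\,d\inr{Y^{\alpha,c},Y^{\beta,c}}_s
+\sum_{s\le t}\Big(\tr\big(e^{\bX_{s^-}}P(\Delta\bY_s)\big)-\tr e^{\bX_{s^-}+\xi\Delta\bY_s}\Big),
\]
where $\Gamma^{\alpha\beta}_s=\psi\tr(e^{\bX_{s^-}}\bE_\alpha\bE_\beta)-\frac{\xi^2}2Q_{\bX_{s^-}}(\bE_\alpha,\bE_\beta)$. The symmetric matrix $\Gamma_s$ is p.s.d., by Lemma~\ref{lem:hessian} and $\psi\ge\xi^2/2$. So the first sum is nonnegative: it is the sum of the quadratic variations of the coordinates of $\int\Gamma_s^{1/2}\,d(Y^{\alpha,c}_s)_\alpha$. If $\Delta^*_t(\bY)\le b$, the second sum is nonnegative by Lemma~\ref{lem:jump}. Thus
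\begin{equation}\label{eq:dom}
K_t\ge\tr e^{\bX_t}\quad\text{whenever }\Delta^*_t(\bY)\le b.
\end{equation}

Now stop $K$ at $\tau=\inf\{t:\normop{\Delta\bY_t}>b\}$. By~\eqref{eq:dom}, $K$ is positive at time $0$ and on $[0,\tau)$. If $0<\tau<\infty$, then~\eqref{eq:dom} also gives $K_{\tau^-}\ge\tr e^{\bX_{\tau^-}}$, so
\[
K_\tau=K_{\tau^-}+\tr\big(e^{\bX_{\tau^-}}(P(\Delta\bY_\tau)-\bI)\big)\ge\tr\big(e^{\bX_{\tau^-}}P(\Delta\bY_\tau)\big)\ge0.
\]
Hence $K_{t\wedge\tau}$ is a nonnegative local martingale. It has the required property by~\eqref{eq:dom}, because $\Delta^*_t(\bY)\le b$ implies $t\le\tau$.
\end{proof}

\section{Proof of Theorem~\ref{thm:g}}\label{sec:proof3}

Let $d=m+n$ and let $\bY$ be the symmetric dilation of $\bZ$, so that
\begin{equation}\label{eq:dilation}
\bY=\begin{bmatrix}\bO&\bZ\\ \bZ^\top&\bO\end{bmatrix},\qquad
\inr\bY=\begin{bmatrix}\sum_j\inr{\bZ_{\bullet,j}}&\bO\\ \bO&\sum_i\inr{\bZ_{i,\bullet}}\end{bmatrix}.
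\end{equation}
Then $\lmax(\bY_t)=\normop{\bZ_t}$, $\Delta^*_t(\bY)=\Delta^*_t(\bZ)$ and $\lmax(\inr\bY_t)=\sigma^2(\bZ_t)$.

Put $a=\sqrt{v/(2y)}$, so that $v=2a^2y$ and $\sqrt{2vy}=2ay$, and choose $\xi=1/(a+b/3)$. Since $k!\ge2\cdot3^{k-2}$, the series in~\eqref{eq:psi} gives
\[
\psi\le\frac{\xi^2}{2(1-b\xi/3)}=\frac\xi{2a}.
\]
Suppose that the three conditions in the theorem hold at some time $t$. Evaluating the quadratic form of $\bX_t=\xi\bY_t-\psi\inr\bY_t$ at a leading unit eigenvector of $\bY_t$, we find
\[
\lmax(\bX_t)\ge\xi\normop{\bZ_t}-\psi v\ge\xi\Big(2a+\frac b3\Big)y-\xi ay=y.
\]
Hence $\tr e^{\bX_t}\ge e^y=d\,e^x$, and the local martingale of Proposition~\ref{prop:dom} reaches the level $d\,e^x$. By Ville's inequality, this has probability at most $e^{-x}$.\qed

\section{Proof of Theorems~\ref{thm:d} and~\ref{thm:c}}\label{sec:proof12}

Under either assumption, distinct entries of $\bM$ have zero covariation. The predictable covariations of $\bZ$ are therefore sums of integrals against the $\inr{M^{kl}}$. In particular, the matrix $\inr\bY_t$ of~\eqref{eq:dilation} is given by~\eqref{eq:V} with $d\inr{M^{kl}}_s$ in place of $\rho^{kl}_s\,ds$.

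Under Assumption~\ref{ass:c}, $\inr{M^{kl}}_t=t$ and $\bZ$ is continuous. So $\inr\bY=\bV$, and Theorem~\ref{thm:g} with $b=0$ gives Theorem~\ref{thm:c}.

Under Assumption~\ref{ass:d}, both $[M^{kl}]_t=\sum_{s\le t}(\Delta M^{kl}_s)^2$ and $J_{\max}^2N^{kl}_t-[M^{kl}]_t$ are nondecreasing. Their compensators are then nondecreasing and add up to the continuous process $J_{\max}^2\int_0^t\lambda^{kl}_s\,ds$, so $\inr{M^{kl}}$ is continuous. At most one term of $\Delta\bZ_s=\sum_{k,l}\bT^{kl}_sC^{kl}_s\Delta M^{kl}_s$ is nonzero, so $\Delta^*_t(\bZ)\le b_t$. The inequality of Theorem~\ref{thm:d} now follows from Theorem~\ref{thm:g}.

Finally, assume~\eqref{eq:marks} and let $h\ge0$ be predictable. At each jump time $S$ of $N^{kl}$, the variable $h_S\mathbf 1_{\{S<\infty\}}$ is $\cF_{S^-}$-measurable. Summing over these times gives
\[
\E\int_0^\infty h_s\,d[M^{kl}]_s=\E[(J^{kl}_1)^2]\;\E\int_0^\infty h_s\,dN^{kl}_s=\E\int_0^\infty h_s\,\rho^{kl}_s\,ds.
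\]
This identifies the compensator as $d\inr{M^{kl}}_s=\rho^{kl}_s\,ds$. Hence $\inr\bY=\bV$ and $\sigma^2(\bZ_t)=\lmax(\bV_t)$.\qed

\end{document}
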